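\documentclass{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On a free streaming entropy for hypocoercive BGK models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Achleitner, Arnold and Carlen on exponential entropy decay for the linearized BGK equation on a torus, with conservation of mass, momentum and energy.
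The entropy functional is a multiple of the squared norm, plus the total squared size of the hydrodynamic fluctuations that the perturbation would produce if collisions were switched off.
Plancherel's theorem bounds this functional, and its decay follows by completing one square.
The argument is the same in every dimension, and the constants, which are rational functions of the side length, do not depend on the dimension.
The same functional yields local exponential stability for the nonlinear BGK equation.

\medskip\noindent
\textbf{keywords:} BGK equation, hypocoercivity, entropy functionals, free streaming, Kato smoothness

\section{Introduction}

The subject of this note is the approach to equilibrium in the model of Bhatnagar, Gross and Krook \cite{BGK54},
\begin{equation}\label{bgk}
 \partial_t f+v\cdot\nabla_x f=M_f-f\,,\qquad x\in\T_L^d:=(\R/L\Z)^d,\quad v\in\R^d,\quad t\ge0\,.
\end{equation}
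Here $M_f=\rho\,(2\pi T)^{-d/2}e^{-|v-u|^2/(2T)}$, and $\rho$, $u$, $T$ are determined at each $(x,t)$ by
\[
 \rho=\int f\dd v\,,\qquad \rho u=\int vf\dd v\,,\qquad d\,\rho T=\int|v-u|^2f\dd v\,.
\]
The torus carries the normalized Lebesgue measure $\mathrm{d}\tilde x$.
We write $f=M_1+h$ with $M_1(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, and we set $(\sigma,\mu,\tau):=\int(1,v,|v|^2)\,h\dd v$.
The perturbation $h$ is called \emph{normalized} if $f$ and $M_1$ have the same total mass, momentum and energy:
\begin{equation}\label{normal}
 \int_{\T_L^d}(\sigma,\mu,\tau)\dd\tilde x=0\,.
\end{equation}
Linearizing \eqref{bgk} at $M_1$ gives
\begin{equation}\label{lin}
 \partial_t h+v\cdot\nabla_x h=\Pi h-h\,,\qquad
 \Pi h:=\Big[\sigma+v\cdot\mu+\frac{|v|^2-d}{2d}\,(\tau-d\sigma)\Big]M_1\,.
\end{equation}
The functions $M_1$, $v_1M_1,\dots,v_dM_1$ and $(2d)^{-1/2}(|v|^2-d)M_1$ are orthonormal in $L^2(\R^d;M_1^{-1})$, and $\Pi$ is the orthogonal projection onto their span.

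We work in $\cH:=L^2(\T_L^d\times\R^d;M_1^{-1}\dd\tilde x\dd v)$, where free streaming,
\[
 (S_th)(x,v):=h(x-tv,v)\,,
\]
is a strongly continuous group of isometries.
Solutions are always understood in the mild sense, that is, as continuous solutions of Duhamel's formula for $S_t$.
Since $\Pi$ is bounded, \eqref{lin} has exactly one solution for each initial datum $h^I\in\cH$.
It satisfies $\ddt\|h\|_\cH^2=-2\|h-\Pi h\|_\cH^2$.
The hydrodynamic part $\Pi h$ is missing from the right hand side, and recovering it is a problem of \emph{hypocoercivity} \cite{Vi09}.

Achleitner, Arnold and Carlen \cite[Theorem 1.1]{AAC18} solved this problem for $d=1,2,3$.
Extending their work \cite{AAC16}, they constructed a quadratic entropy that is equivalent to $\|h\|_\cH^2$ and decays exponentially, with explicit constants.
They expand each spatial mode in Hermite functions and make an ansatz for a Lyapunov matrix in each dimension.
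They then check the positivity of the minors of parameter dependent matrices of sizes $5$, $11$ and $21$.

Several other methods apply to collision operators with $d+2$ invariants.
Kawashima \cite{Ka90} builds a compensating function from a system of thirteen moments, and Duan \cite{Du11} obtains modified $L^2$ energies from related fluid type systems.
Both have to recover density, momentum and temperature through suitably weighted cross terms.
Mouhot and Neumann \cite{MN06} use a single cross term, but work in $H^1$.
The short $L^2$ method of Dolbeault, Mouhot and Schmeiser \cite{DMS15} assumes $\Pi\,(v\cdot\nabla_x)\,\Pi=0$, which fails for \eqref{lin}.

A second group of methods compares the damped flow with free streaming over a finite time window.
This goes back to Haraux \cite{Ha89} in control theory; see \cite{Tr13,DHHM22} for kinetic equations and \cite{RG26} for recent comparison principles.
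The closest of these works to ours is that of Lee \cite[Lemma 3.1]{Le26}.
On a bounded velocity ball, Lee shows that the analog of $\Pi S_t\Pi$ has norm at most $\frac12$ on non-zero spatial modes for large $t$, and deduces a space-time coercivity estimate from Duhamel's formula.

Our proof rests on the same phenomenon, namely that free streaming wipes out hydrodynamic fluctuations.
We put it directly into the entropy.
Let
\[
 Ph:=\Pi h-\int_{\T_L^d}\Pi h\dd\tilde x\,.
\]
This is an orthogonal projection in $\cH$, and $Ph=\Pi h$ exactly when $h$ is normalized.
Along free streaming, the quadratic form $\int_0^\infty\|PS_sh\|_\cH^2\dd s$ has derivative $-\|Ph\|_\cH^2$.
This is precisely the missing dissipation, for all $d+2$ moments at once and with no remainder.
It only remains to show that the form is bounded, which is Plancherel's theorem in the variable $s$.

Both ingredients are classical in other contexts.
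The boundedness says that $P$ is smooth with respect to free streaming in the sense of Kato \cite{Ka66}; it is an elementary relative of the averaging lemmas \cite{GLPS88}.
Integrating a smooth operator along the flow to obtain a positive commutator also goes back to Kato \cite{Ka68}.
Our contribution is the observation that these two facts give the entropy of the following theorem in closed form.

\begin{theorem}[{\bf entropy decay for the linearized BGK equation in all dimensions}]\label{thm:lin}
Let $d\ge1$, $L>0$ and $\theta:=\frac3{10}L$. For $f=M_1+h$ with $h\in\cH$ define
\begin{equation}\label{entropy}
 \cE(f):=\frac1{1+\theta+\theta^2}\Big((1+\theta^2)\,\|h\|_\cH^2+\int_0^\infty\|PS_sh\|_\cH^2\dd s\Big)\,,
\end{equation}
and let $\cE(f):=\infty$ if $h\notin\cH$. Then
\begin{equation}\label{equiv}
 c(L)\,\cE(f)\le\|f-M_1\|_\cH^2\le C(L)\,\cE(f)\,,\qquad
 c(L):=\frac{1+\theta+\theta^2}{(1+\theta)^2}\,,\quad C(L):=\frac{1+\theta+\theta^2}{1+\theta^2}\,.
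\end{equation}
If $h^I$ is normalized and $\cE(M_1+h^I)<\infty$, then the solution of \eqref{lin} obeys
\begin{equation}\label{decay}
 \cE(M_1+h(t))\le e^{-\lambda(L)\,t}\,\cE(M_1+h^I)\quad\text{for } t\ge0\,,\qquad
 \lambda(L):=\frac1{\theta^2+(1+\theta)^2}\,.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The cases $d=1,2,3$ give Theorem 1.1 of \cite{AAC18}.
For all $L$ we have $\frac34\le c(L)\le C(L)\le\frac32$, and both constants tend to $1$ as $L\to0$ and as $L\to\infty$.
The rate decreases in $L$, with $\lambda(0^+)=1$ and $\lambda(L)\sim\frac{50}9L^{-2}$ as $L\to\infty$.
\item By the Cauchy--Schwarz inequality,
\[
 \|h(t)\|_{L^1(\mathrm{d}\tilde x\,\mathrm{d}v)}\le\|h(t)\|_\cH\le\sqrt{C(L)\,\cE(M_1+h^I)}\;e^{-\lambda(L)t/2}\,.
\]
This is the estimate behind the two time scales discussed in \cite{AAC18}.
\item For $L=2\pi$ we get $\lambda=0.0842\ldots$ in every dimension.
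The rates computed in \cite{AAC18} for this length are about $0.0836$, $0.0060$ and $0.00035$ for $d=1,2,3$.
As $L\to\infty$, the formulas given there yield rates $O(L^{-8})$ for $d=2$ and $O(L^{-10})$ for $d=3$.
For $d=1$ they yield $\frac{8\pi^2}3L^{-2}$ to leading order, which is the same order as ours with a prefactor about $4.7$ times larger.
No sharpness is claimed in either work.
\end{enumerate}
\end{remark}

The nonlinear problem needs some regularity in $x$.
We expand $h=\sum_{k\in\Z^d}h_k(v)\,e^{2\pi ik\cdot x/L}$ and, for $\gamma\ge0$, denote by $\cH_\gamma$ the Hilbert space with norm
\[
 \|h\|_{\cH_\gamma}^2:=\sum_{k\in\Z^d}(1+|k|^2)^\gamma\,\|h_k\|_{L^2(M_1^{-1})}^2\,.
\]
Thus $\cH_0=\cH$. The same weights define $H^\gamma(\T_L^d)$.
Let $\cE_\gamma$ be given by \eqref{entropy} with $\cH_\gamma$ in place of $\cH$.

\begin{theorem}[{\bf Sobolev entropies and local stability of the nonlinear BGK equation}]\label{thm:nonlin}
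Let $d\ge1$ and $L>0$, and let $f^I=M_1+h^I$ with $h^I\in\cH_\gamma$ normalized.
\begin{enumerate}[label=(\alph*)]
\item For every $\gamma\ge0$, the estimates \eqref{equiv} and \eqref{decay} hold for $\cE_\gamma$ and $\cH_\gamma$. In particular,
\[
 \tfrac34\,\cE_\gamma(f)\le\|f-M_1\|_{\cH_\gamma}^2\le\tfrac32\,\cE_\gamma(f)\,.
\]
\item For every $\gamma>d/2$ there is an explicit $\delta_\gamma>0$, depending also on $d$ and $L$, with the following property.
If $\|h^I\|_{\cH_\gamma}<\delta_\gamma$, then \eqref{bgk} has a unique solution $f\in C([0,\infty);\cH_\gamma)$ with datum $f^I$, and
\[
 \cE_\gamma(f(t))\le e^{-\lambda(L)\,t/2}\,\cE_\gamma(f^I)\,,\qquad t\ge0\,.
\]
\end{enumerate}
\end{theorem}
For $d=3$ and $L=2\pi$ this contains Theorem 1.2 of \cite{AAC18}. The rate $1/2820$ of that theorem improves to $1/12$ in (a) and to $1/24$ in (b).

\bigskip
In \S\ref{sec:abstract} we differentiate the entropy in an abstract Hilbert space.
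In \S\ref{sec:lin} we prove the free streaming bound, which completes the linear theory.
The nonlinear equation is treated in \S\ref{sec:nonlin}, with a routine estimate on the local Maxwellian left to the appendix.

\section{Decay of hypocoercive evolution equations}\label{sec:abstract}

Let $X$ be a real Hilbert space, $(S_t)_{t\in\R}$ a strongly continuous group of linear isometries of $X$, and $P$ an orthogonal projection. We write $h^\perp:=h-Ph$ and consider
\begin{equation}\label{mild}
 h(t)=S_th(0)+\int_0^tS_{t-s}\big(-h^\perp(s)+R(s)\big)\dd s\,.
\end{equation}
The source $R$ will be zero except in \S\ref{sec:nonlin}.

\begin{lemma}\label{lem:abstract}
Assume that, for some $\theta>0$,
\begin{equation}\label{smooth}
 G(h):=\int_0^\infty\|PS_sh\|^2\dd s\le2\theta\,\|h\|^2\qquad\text{for all }h\in X\,.
\end{equation}
Set $F(h):=(1+\theta^2)\|h\|^2+G(h)$ and $\lambda:=1/(\theta^2+(1+\theta)^2)$. Then
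\begin{equation}\label{F-equiv}
 (1+\theta^2)\,\|h\|^2\le F(h)\le(1+\theta)^2\,\|h\|^2\,.
\end{equation}
If $h,R\in C([0,t_*);X)$ satisfy \eqref{mild}, then $F(h(t))$ is differentiable and
\begin{equation}\label{F-decay}
 \ddt F(h)\le-\lambda F(h)+2(1+\theta)^2\,\|h\|\,\|R\|\,.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{F-equiv} restate $0\le G(h)\le2\theta\|h\|^2$.
For the same reason, the quadratic form $G(h)-\theta\|h\|^2$ equals $\langle Ah,h\rangle$ for a self-adjoint operator $A$ with $\|A\|\le\theta$. Hence
\[
 F(h)=\langle(a+A)h,h\rangle\,,\qquad a:=1+\theta+\theta^2\,.
\]
Since $S_t$ is a group of isometries,
\[
 F(S_\eps h)=F(h)-\int_0^\eps\|PS_sh\|^2\dd s\,.
\]
By \eqref{mild}, $h(t+\eps)=S_\eps h(t)+\eps\big(-h^\perp(t)+R(t)\big)+o(\eps)$ in $X$ as $\eps\to0$. Expanding the bounded form $F$ therefore gives
\[
 \ddt F(h)=-\|Ph\|^2-2a\,\|h^\perp\|^2-2\langle Ah,h^\perp\rangle+2\langle(a+A)h,R\rangle\,.
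\]
The last term is at most $2(1+\theta)^2\|h\|\|R\|$.
Since $\|Ph\|^2=\|h\|^2-\|h^\perp\|^2$ and $2a-1=1/\lambda$, the sum of the other three is at most
\[
 -\|h\|^2-\frac1\lambda\|h^\perp\|^2+2\theta\,\|h\|\,\|h^\perp\|
 \;\le\;-(1-\lambda\theta^2)\,\|h\|^2
 \;=\;-\lambda(1+\theta)^2\,\|h\|^2
 \;\le\;-\lambda F(h)\,.\qedhere
\]
\end{proof}

\section{Linearized BGK equation in any dimension}\label{sec:lin}

We now take $X=\cH_\gamma$, with $S_t$ and $P$ as in the introduction. On the spatial modes these operators read
\begin{equation}\label{modes}
 (S_th)_k=e^{-2\pi i\,t\,k\cdot v/L}\,h_k\,,\qquad (Ph)_k=\Pi h_k\quad(k\ne0)\,,\qquad (Ph)_0=0\,.
\end{equation}
So, for every $\gamma\ge0$, $S_t$ is a strongly continuous group of isometries of $\cH_\gamma$ and $P$ is an orthogonal projection. It remains to verify \eqref{smooth}.

\begin{lemma}\label{lem:stream}
For all $d\ge1$, $\gamma\ge0$ and $h\in\cH_\gamma$,
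\[
 \int_\R\|PS_sh\|_{\cH_\gamma}^2\dd s\le\frac{3L}5\,\|h\|_{\cH_\gamma}^2\,.
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of the complex space $L^2(\R^d;M_1^{-1})$. By \eqref{modes} it suffices to show that
\begin{equation}\label{one-mode}
 \int_\R\big\|\Pi\big(e^{-2\pi i\,s\,k\cdot v/L}g\big)\big\|^2\dd s\le\frac{3L}{5|k|}\,\|g\|^2
\end{equation}
for all $g$ in this space and all $k\ne0$.
Decompose $v$ into its component $w:=k\cdot v/|k|$ along $k$ and its component $v'$ orthogonal to $k$.
Then $M_1(v)=m(w)\,M'(v')$, where $m$ and $M'$ are standard Gaussian densities.
(For $d=1$, omit $v'$ and $M'$.)

The polynomials $p_0=1$, $p_1=w$, $p_2=(w^2-1)/\sqrt2$ are orthonormal with respect to $m(w)\dd w$.
Each of $1$, $v_1,\dots,v_d$, $|v|^2$ has degree at most two in $w$.
So the range of $\Pi$ lies in the closed subspace of all functions $\sum_{j=0}^2p_j(w)m(w)\varphi_j(v')$ with $\varphi_j\in L^2(1/M')$.
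Comparing $\Pi$ with the orthogonal projection onto this larger space, we get
\[
 \|\Pi g\|^2\le\sum_{j=0}^2\int\Big|\int_\R p_j(w)\,g(w,v')\dd w\Big|^2\frac{\mathrm{d}v'}{M'(v')}\,.
\]
Now replace $g$ by $e^{-2\pi i\,s|k|w/L}g$.
The inner integral becomes the Fourier transform of $w\mapsto p_j(w)g(w,v')$ at the frequency $s|k|/L$.
By Plancherel's theorem, the left hand side of \eqref{one-mode} is at most
\[
 \frac L{|k|}\iint\sum_{j=0}^2p_j(w)^2\,|g(w,v')|^2\,\frac{\mathrm{d}w\dd v'}{M'(v')}
 \le\frac L{|k|}\,\sup_{w\in\R}\Big(\frac{3+w^4}2\,m(w)\Big)\,\|g\|^2\,,
\]
because $p_0^2+p_1^2+p_2^2=(3+w^4)/2$.

With $y=w^2$, the function $(3+y^2)e^{-y/2}$ has derivative $-\frac12(y-1)(y-3)e^{-y/2}$.
Its maximum on $[0,\infty)$ is thus $\max\{3,12e^{-3/2}\}=3$.
Hence the supremum equals $3/(2\sqrt{2\pi})$, which is less than $3/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin} and Theorem \ref{thm:nonlin}(a)]
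By Lemma \ref{lem:stream}, condition \eqref{smooth} holds in $\cH_\gamma$ with $\theta=\frac3{10}L$.
By definition, $\cE_\gamma(M_1+h)=F(h)/(1+\theta+\theta^2)$. So \eqref{equiv} is \eqref{F-equiv}.

The normalization \eqref{normal} means $\Pi h_0=0$.
It holds for all times, since $S_t$ leaves the mode $k=0$ unchanged and $\Pi(\Pi h-h)=0$.
Therefore $\Pi h(t)=Ph(t)$, and the solution of \eqref{lin} satisfies \eqref{mild} with $R=0$.
Integrating \eqref{F-decay} gives \eqref{decay}.
\end{proof}

\section{Local exponential stability for the nonlinear BGK equation}\label{sec:nonlin}

We absorb the nonlinearity into the linear dissipation, as is done in \cite[\S6]{AAC18}.
From now on $\gamma>d/2$ and $\|\cdot\|:=\|\cdot\|_{\cH_\gamma}$.
For $f=M_1+h$, equation \eqref{bgk} takes the form
\begin{equation}\label{nonlin}
 \partial_th+v\cdot\nabla_xh=\Pi h-h+R(h)\,,\qquad R(h):=M_f-M_1-\Pi h\,.
\end{equation}

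\begin{lemma}\label{lem:R}
There are explicit constants $\delta_0,K>0$, depending only on $d$ and $\gamma$, such that $R$ maps the ball $\{\|h\|\le\delta_0\}$ into $\cH_\gamma$, and on this ball
\[
 \|R(h)-R(g)\|\le K\max\{\|h\|,\|g\|\}\,\|h-g\|\,.
\]
In particular, $\|R(h)\|\le K\|h\|^2$.
\end{lemma}
This is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:nonlin}(b)]
Write $\lambda=\lambda(L)$, and put $\delta_1:=\min\{\delta_0,\lambda/(8K)\}$ and $\delta_\gamma:=\delta_1/2$.
By Lemma \ref{lem:R}, the right hand side of \eqref{nonlin} is Lipschitz on the ball $\{\|h\|<\delta_1\}$.
Picard iteration gives a unique maximal solution in this ball, and this solution is global if it stays in a ball of smaller radius.
Since $M_f$ and $f$ have the same moments, $\Pi(M_f-f)=0$.
As in \S\ref{sec:lin}, $h(t)$ therefore remains normalized and satisfies \eqref{mild} with source $R(h(t))$.

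Divide \eqref{F-decay} by $1+\theta+\theta^2$, and use $c(L)\ge\frac34$ and $C(L)\le\frac32$. On the interval of existence this gives
\[
 \ddt\cE_\gamma(f)\le-\lambda\,\cE_\gamma(f)+\tfrac83K\|h\|^3
 \le-\big(\lambda-4K\|h\|\big)\,\cE_\gamma(f)\le-\tfrac\lambda2\,\cE_\gamma(f)\,.
\]
Consequently $\|h(t)\|^2\le\frac32\cE_\gamma(f^I)\le2\|h^I\|^2<\delta_1^2/2$.
So the solution is global and decays as claimed.
The same bound prevents any solution that is continuous in $\cH_\gamma$ from leaving the ball, which gives uniqueness.
\end{proof}

\appendix
\section{Appendix: Estimate of the nonlinear remainder}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Let $n:=d+2$, and let $z=(z_1,\dots,z_n):=\big(\sigma,\mu,(\tau-d\sigma)/\sqrt{2d}\big)$ be the coordinates of $\Pi h$ in the orthonormal system listed after \eqref{lin}.
Then $\|z_j\|_{H^\gamma}\le\|h\|$ for each $j$.
We have $M_f(x,v)=\Phi(z(x),v)$, where
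\[
 \Phi(z,v):=\frac{\rho}{(2\pi T)^{d/2}}\exp\Big(-\frac{(v-u)\cdot(v-u)}{2T}\Big)\,,\qquad
 \rho=1+\sigma\,,\quad u=\frac\mu\rho\,,\quad T=1+\sqrt{\frac2d}\,\frac{z_n}\rho-\frac{u\cdot u}d\,.
\]
We read these formulas for $z\in\C^n$, with the bilinear dot product.
If $|z_j|\le r:=1/(20\sqrt d)$ for all $j$, then $|\rho-1|$, $|u|$ and $|T^{-1}-1|$ are all less than $\frac1{10}$.
Hence $\Phi(\cdot,v)$ is holomorphic near this polydisc, and on the polydisc
\[
 |\Phi(z,v)|\le1.1\,\Big(\frac{1.1}{2\pi}\Big)^{d/2}\exp\big(-0.45\,|v|^2+0.11\,|v|+0.01\big)\le e^{-|v|^2/3}\,.
\]
By Cauchy's estimates, $\Phi(z,v)=\sum_\alpha\phi_\alpha(v)z^\alpha$ with $|\phi_\alpha(v)|\le r^{-|\alpha|}e^{-|v|^2/3}$. Thus
\[
 \|\phi_\alpha\|_{L^2(M_1^{-1})}\le B\,r^{-|\alpha|}\,,\qquad B:=(12\pi^2)^{d/4}\,.
\]
Differentiating $\log\Phi$ at $z=0$ shows that the terms with $|\alpha|\le1$ add up to $M_1+\Pi h$.

Since $\gamma>d/2$, we have the standard estimates
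\[
 \|\varphi\|_\infty\le b\,\|\varphi\|_{H^\gamma}\,,\qquad
 \|\varphi\psi\|_{H^\gamma}\le b\,\|\varphi\|_{H^\gamma}\|\psi\|_{H^\gamma}\,,\qquad
 b:=2^{\gamma+1}\Big(\sum_{k\in\Z^d}\langle k\rangle^{-2\gamma}\Big)^{1/2},
\]
where $\langle k\rangle^2:=1+|k|^2$.
They follow from $\langle k\rangle^\gamma\le2^\gamma(\langle l\rangle^\gamma+\langle k-l\rangle^\gamma)$ and the inequalities of Young and Cauchy--Schwarz.

Set $\delta_0:=r/(2nb)$. Let $h$ and $g$ have coordinates $z$ and $y$, and suppose that $\eta:=\max\{\|h\|,\|g\|\}\le\delta_0$.
Then $z(x)$ and $y(x)$ lie inside the polydisc. So $R(h)=\sum_{|\alpha|\ge2}\phi_\alpha z^\alpha$, and likewise for $g$.
Exchanging one factor at a time gives
\[
 \|z^\alpha-y^\alpha\|_{H^\gamma}\le|\alpha|\,(b\eta)^{|\alpha|-1}\|h-g\|\,.
\]
There are at most $n^j$ multi-indices of length $j$, and $nb\eta/r\le\frac12$. Therefore
\[
 \|R(h)-R(g)\|\le B\sum_{j\ge2}j\Big(\frac nr\Big)^j(b\eta)^{j-1}\|h-g\|\le K\eta\,\|h-g\|\,,\qquad K:=\frac{6Bb\,n^2}{r^2}\,.
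\]
The case $g=0$ shows that the series for $R(h)$ converges in $\cH_\gamma$ and that $\|R(h)\|\le K\|h\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC16} F.~Achleitner, A.~Arnold and E.~A.~Carlen, On linear hypocoercive BGK models, in \emph{From Particle Systems to Partial Differential Equations III}, Springer Proc. Math. Stat. 162 (2016), 1--37.

\bibitem{AAC18} F.~Achleitner, A.~Arnold and E.~A.~Carlen, On multi-dimensional hypocoercive BGK models, \emph{Kinet. Relat. Models} 11 (2018), 953--1009; arXiv:1711.07360.

\bibitem{BGK54} P.~L.~Bhatnagar, E.~P.~Gross and M.~Krook, A model for collision processes in gases. I, \emph{Phys. Rev.} 94 (1954), 511--525.

\bibitem{DHHM22} H.~Dietert, F.~H\'erau, H.~Hutridurga and C.~Mouhot, Quantitative geometric control in linear kinetic theory, arXiv:2209.09340 (2022).

\bibitem{DMS15} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.

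\bibitem{Du11} R.~Duan, Hypocoercivity of linear degenerately dissipative kinetic equations, \emph{Nonlinearity} 24 (2011), 2165--2189.

\bibitem{GLPS88} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{Ha89} A.~Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, \emph{Portugal. Math.} 46 (1989), 245--258.

\bibitem{Ka66} T.~Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{Ka68} T.~Kato, Smooth operators and commutators, \emph{Studia Math.} 31 (1968), 535--546.

\bibitem{Ka90} S.~Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{Le26} D.~Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902 (2026).

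\bibitem{MN06} C.~Mouhot and L.~Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, \emph{Nonlinearity} 19 (2006), 969--998.

\bibitem{RG26} M.~Roschkowski and H.~Gernandt, A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems, arXiv:2612.15865 (2026).

\bibitem{Tr13} M.-B.~Tran, Convergence to equilibrium of some kinetic models, \emph{J. Differential Equations} 255 (2013), 405--440.

\bibitem{Vi09} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
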